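\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\EE}{\mathbb{E}}
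\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\pur}{\operatorname{pur}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\kket}[1]{|#1\rangle\!\rangle}
\newcommand{\bbra}[1]{\langle\!\langle #1|}

\title{Optimal detection of dissipation beneath an arbitrary Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given black-box access to the channels $e^{t\calL}$, we want to decide whether an $n$-qubit Lindbladian $\calL$ is purely Hamiltonian or has a dissipative part of size at least $\epsilon$.
Existing tests need a known bound $\Lambda$ on the strength of $\calL$, and they are known to be optimal only in total evolution time and only at constant locality.
We remove the bound.
If each jump operator acts on at most $k$ qubits, then for every Hamiltonian, $O(2^k)$ queries of total duration $O(2^{k/2}/\epsilon)$ detect dissipation in normalized Frobenius norm.
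In diamond norm the duration is $O(2^k/\epsilon)$.
All three bounds are optimal for every $1\le k\le n$.
For the tolerant problem with thresholds $\epsilon_1<\epsilon_2$, we find a sharp transition at the ratio $\epsilon_2/\epsilon_1=\sqrt{(2^k+3)/2}$ in Frobenius norm and at $2^k$ in diamond norm.
Above this ratio there are tests whose cost does not depend on the Hamiltonian, and we determine their optimal evolution time up to a universal constant.
Below it there are none, and for fixed $k$ and fixed ratio the Frobenius problem takes $\Theta(\Lambda/\epsilon_2)$ queries.
\end{abstract}

\tableofcontents

\section{Introduction}
A device that is meant to evolve under a Hamiltonian also couples to its environment.
In the Markovian regime these two effects are the two parts of a Lindblad generator \cite{Lindblad,GKS}, and a basic diagnostic task is to decide whether the second part is present.
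Cai \cite{Cai} posed this as a black-box problem.
For jump operators of constant locality and bounded degree, that work detects dissipation of strength $\epsilon$ in total evolution time $O(1/\epsilon)$.
Bao, Cai and Shang \cite{BCS} then dropped the degree condition and solved the tolerant version of the problem in optimal evolution time.

Both works assume a known bound $\Lambda$ on the norm of the whole generator, Hamiltonian included.
They use it to cut the evolution into pieces so short that the Hamiltonian barely acts during any one of them.
The total duration stays small, but the number of pieces does not: it is of order $\Lambda^2/\epsilon^2$ in \cite{Cai}.
This cost is largest in the situation of most interest.
The norm of a many-body Hamiltonian grows with the number of qubits, and in a good device the dissipation is much weaker than the Hamiltonian.
We therefore ask:
\begin{center}
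\textit{Can dissipation be detected at a cost that does not depend on the Hamiltonian at all?}
\end{center}

We show that it can.
At constant locality, a constant number of uninterrupted evolutions suffices, each lasting a time of order $1/\epsilon$.
We also obtain the optimal dependence on the locality and treat the diamond norm.
The norm bound, the dependence on locality and the diamond norm are three of the four open directions listed in \cite{Cai}.
For the fourth, tolerant testing, we determine exactly when a cost independent of the Hamiltonian is possible.

\subsection{Main results}
We consider time-independent generators on $n$ qubits,
\begin{equation}\label{eq:lindblad}
\calL(\rho)=-i[H,\rho]+\calD(\rho),\qquad
\calD(\rho)=\sum_a\Big(L_a\rho L_a^\dagger-\tfrac12\{L_a^\dagger L_a,\rho\}\Big),
\end{equation}
where the jump operators $L_a$ are traceless.
They are \emph{$k$-local} if each acts on at most $k$ qubits.
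Their number, supports and overlaps are unknown and unrestricted.
A tester may apply $e^{t\calL}$ for times $t\ge0$ of its choice, and we count both the number $Q$ of queries and their total duration $T$.

We measure dissipation by the normalized Frobenius norm or by half the diamond norm.
To treat both at once, we write
\begin{equation}\label{eq:r}
(\|\calD\|_*,\,r)=\Big(\|\calD\|_F,\ \sqrt{(2^k+3)/2}\Big)
\qquad\text{or}\qquad
(\|\calD\|_*,\,r)=\Big(\tfrac12\|\calD\|_\diamond,\ 2^k\Big).
\end{equation}
The failure probability is $\delta\le1/3$.
Implicit constants are universal unless we indicate otherwise.

\begin{theorem}[Informal version of Theorems \ref{thm:test} and \ref{thm:lower-detect}]\label{thm:main1}
Let $1\le k\le n$.
For $k$-local jump operators and an arbitrary Hamiltonian, $\calD=0$ can be distinguished from $\|\calD\|_*\ge\epsilon$ with
\[
Q=O\big(2^k\log(1/\delta)\big),\qquad T=O\big(r\log(1/\delta)/\epsilon\big).
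\]
Every tester needs $Q=\Omega(2^k)$ and $T=\Omega(r/\epsilon)$, even if $H=0$ and there is at most one jump operator.
\end{theorem}

The table compares the results in Frobenius norm at constant $\delta$.
Here $\Delta$ is the largest number of jump operators acting on one qubit.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
 & Assumptions besides $k$-locality & Queries & Evolution time\\
\hline
\cite{Cai} & $\|\calL\|_\diamond\le\Lambda$, degree $\Delta$ & $2^{O(k)}\Delta^{2k}\Lambda^2/\epsilon^2$ & $2^{O(k)}\Delta^k/\epsilon$\\
\cite{BCS} & $\|\calL\|_\diamond\le\Lambda$, $k$ fixed & not optimized & $O_k(1/\epsilon)$\\
Theorem \ref{thm:main1} & none & $\Theta(2^k)$ & $\Theta(2^{k/2}/\epsilon)$\\
\hline
\end{tabular}
\end{center}
The case $k=n$ settles the problem with no assumptions at all.
In dimension $d=2^n$ it takes $\Theta(d)$ queries, and time $\Theta(\sqrt d/\epsilon)$ in Frobenius norm or $\Theta(d/\epsilon)$ in diamond norm.
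The test also handles collective jump operators, such as a sum of lowering operators over all qubits (Corollary \ref{cor:collective}).

The \emph{tolerant} problem is to distinguish $\|\calD\|_*\le\epsilon_1$ from $\|\calD\|_*\ge\epsilon_2$.
Here the constant $r$ is an exact threshold.

\begin{theorem}[Informal version of Theorems \ref{thm:test} and \ref{thm:lower-tolerant}]\label{thm:main2}
For $k$-local jump operators, the tolerant problem has a tester whose budgets $Q$ and $T$ are independent of $H$ and $n$ if and only if $\epsilon_2>r\epsilon_1$.
In that case the optimal evolution time of such testers is
\[
T=\Theta\left(\frac{r\epsilon_2\log(1/\delta)}{(\epsilon_2-r\epsilon_1)^2}\right),
\]
and it is attained with $Q=O\big(2^k(1-r\epsilon_1/\epsilon_2)^{-3}\log(1/\delta)\big)$.
\end{theorem}

Below the threshold the number of queries must therefore depend on $\Lambda$.
Our last result gives this dependence in the setting of \cite{BCS}, while keeping the optimal evolution time found there.

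\begin{theorem}[Informal version of Theorems \ref{thm:bounded} and \ref{thm:lower-tolerant}]\label{thm:main3}
Fix $k$, let $\delta=1/3$, and suppose $\|\calL\|_\diamond\le\Lambda$.
For all $0\le\epsilon_1<\epsilon_2\le\Lambda$, the tolerant problem in Frobenius norm can be solved with
\[
T=O_k\left(\frac{\epsilon_2}{(\epsilon_2-\epsilon_1)^2}\right),\qquad
Q=O_k\left(\frac{\Lambda\,\epsilon_2^3}{(\epsilon_2-\epsilon_1)^4}\right).
\]
For a fixed ratio $\epsilon_2/\epsilon_1$ and large $n$, the query complexity as $\Lambda/\epsilon_2\to\infty$ is $\Theta(1)$ if the ratio exceeds $r$, and $\Theta(\Lambda/\epsilon_2)$ if it is less than $r$.
\end{theorem}

\subsection{Technical overview}
\paragraph{The jump rate.}
The quantity we measure is $\Gamma=\sum_a\Tr(L_a^\dagger L_a)/d$, the rate at which jumps occur in the maximally mixed state.
For $k$-local jump operators it satisfies $\Gamma\le\|\calD\|_*\le r\Gamma$.
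A test for $\Gamma$ therefore solves the tolerant problem whenever $\epsilon_2>r\epsilon_1$.

\paragraph{Purity decay under an arbitrary Hamiltonian.}
Let $q(t)$ be the probability that a swap test on two Choi states of $e^{t\calL}$ gives the antisymmetric outcome.
A Taylor expansion in $t$ controls $q(t)$ only for $t\lesssim1/\Lambda$.
We expand in the number of jumps instead.
The Hamiltonian then appears only inside contractions, which can be discarded from every error term.
In Section \ref{sec:primitive} this gives, for every $H$, $n$ and $t$,
\[
\Gamma t-3\cdot2^k(\Gamma t)^2\le q(t)\le\Gamma t .
\]

\paragraph{An unknown time scale.}
The lower estimate says nothing when $\Gamma$ is much larger than the threshold, and $q$ need not be monotone.
We prove that $q(t)\ge q(s)/4$ whenever $t\ge s$.
One evolution time then works for all rates above the threshold.

\paragraph{Twirling by a fast Hamiltonian.}
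The test of \cite{Cai} twirls the generator in order to remove the Hamiltonian.
In our lower bound, the Hamiltonian twirls the dissipator.
We construct $H$ whose fast rotation Pauli-twirls a dissipator on $k$ qubits and spreads it over many blocks of qubits.
This preserves $\Gamma$ but lowers $\|\calD\|_*$ from $r\Gamma$ to nearly $\Gamma$.
The two generators produce channels within $O(\Gamma/\Lambda)$ of each other at all times, which yields the threshold in Theorem \ref{thm:main2}.

\paragraph{Jump states from the swap test.}
The tester of \cite{BCS} uses copies of the state left behind by a jump.
We extract these from the antisymmetric outcome of the swap test, an outcome that the Hamiltonian alone never produces.
Queries can then last a time proportional to $1/\Lambda$, which gives the upper bound in Theorem \ref{thm:main3}.

\subsection{Related work}
\paragraph{Testing dissipation.}
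The closest works are \cite{Cai} and \cite{BCS}.
Choi-state purity is proposed in \cite{Cai}, with credit to Tang, as an alternative to Bell sampling, but no guarantee is proved for it.
The description of $\|\calD\|_F$ through the jump rate and the jump state is from \cite{BCS}, as is the observation that $\|\calD\|_F$ and $\Gamma$ agree up to a factor depending on $k$.
We rederive these facts with the sharp constant.
We use the estimator of \cite{BCS} as a black box, and only in Theorem \ref{thm:bounded}.

\paragraph{Unitarity of channels.}
Choi purity is closely related to the unitarity of a channel \cite{WGHF}, whose estimation is studied in \cite{CWLY}.
Carignan-Dugas, Alexander and Emerson \cite{CAE} use the leading Kraus operator to prove approximate monotonicity under composition for a class of channels that they call non-catastrophic.
Our Lemma \ref{lem:persist} uses the same object to obtain a cruder inequality that holds for all channels.
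These works concern a fixed channel, whereas our promise concerns its generator.

\paragraph{Lower-bound techniques.}
Theorem \ref{thm:lower-detect} adapts the argument of Regev and Schiff for search with a faulty oracle \cite{RS}; see \cite{Temme} for a continuous-time version.
Averaging a dissipator over a fast Hamiltonian is the secular approximation \cite{Davies}, and bounding its error through integration by parts is standard \cite{BFGY}.
What we add is a Hamiltonian that maps one extreme of $\|\calD\|_*/\Gamma$ to the other.
The reduction to Poisson processes is used in \cite{BCS} for single-qubit dephasing.

\paragraph{Learning open-system generators.}
Recent algorithms learn local \cite{ACG,LTW} and general \cite{CY} Lindbladians.
They estimate individual coefficients and assume a bound on the local or global strength of the generator, on which their costs depend.

\subsection{Outlook}
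\paragraph{Quantum memory.}
Our test holds two Choi states at once, while the test of \cite{Cai} holds one.
A single Choi state already gives the optimal evolution time if $\Lambda$ is known (Remark \ref{rem:single}).
We do not determine the optimal number of queries in that model.

\paragraph{Small gaps.}
Our query bounds scale as the inverse third and fourth powers of the relative gap in Theorems \ref{thm:main2} and \ref{thm:main3}.
We do not claim that these exponents are optimal.
Below the threshold, we leave open the best dependence on $k$ and an upper bound for the diamond norm.

\section{Preliminaries}
Let $d=2^n$ and $\calP_n=\{I,X,Y,Z\}^{\otimes n}$.
We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ for the usual Schatten norms, and set
\[
\tau(A)=\Tr(A)/d,\qquad \|A\|_\tau=\tau(A^\dagger A)^{1/2}.
\]
We often use $|\tau(AB)|\le\|A\|_\tau\|B\|_\tau$, and the fact that multiplying by a contraction on either side does not increase $\|\cdot\|_\tau$.
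Logarithms are natural.

\subsection{Superoperators}
Let $\ket\Phi=d^{-1/2}\sum_j\ket j\ket j$ on the system and a reference register, and let $\Phi=\ket\Phi\bra\Phi$.
Put $\kket A=(A\otimes I)\ket\Phi$.
The inner product of $\kket A$ and $\kket B$ is $\tau(A^\dagger B)$, and the reference marginal of $\kket A\bbra A$ is $(A^\dagger A)^{\mathsf T}/d$.
Superoperators act on the system register, and we omit the identity on the reference.

The Choi operator of a superoperator $\calA$ is $J(\calA)=\calA(\Phi)$, and its trace is $\tau(\calA(I))$.
The normalized Frobenius norm is
\[
\|\calA\|_F=d^{-1}\sqrt{\Tr(\calA^\dagger\calA)}=\|J(\calA)\|_2 .
\]
Indeed, if $\calA(\rho)=\sum_{P,P'}a_{PP'}P\rho P'$ in the Pauli basis, then both expressions square to $\sum|a_{PP'}|^2$.
The diamond norm $\|\calA\|_\diamond$ is the norm of $\calA\otimes\id$ induced by the trace norm.
Adding idle qubits changes neither norm.

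\subsection{Lindbladian dynamics}
In \eqref{eq:lindblad} we take $H$ and all $L_a$ to be traceless.
This loses no generality, does not enlarge the supports of the $L_a$, and makes $\calD$ a function of $\calL$.
Define
\[
\calC(\rho)=\sum_aL_a\rho L_a^\dagger,\qquad C=J(\calC)=\sum_a\kket{L_a}\bbra{L_a},\qquad
K=\sum_aL_a^\dagger L_a,\qquad K'=\sum_aL_aL_a^\dagger .
\]
The \emph{jump rate} is $\Gamma=\Tr C=\tau(K)=\tau(K')$.
Since the $L_a$ are traceless, $C\ket\Phi=0$.

\begin{definition}
For $\kappa\ge1$, a dissipator is \emph{$\kappa$-flat} if $\max\{\tau(K^2),\tau(K'^2)\}\le\kappa\Gamma^2$.
\end{definition}

\begin{lemma}[Norms and the jump rate]\label{lem:norms}
Every dissipator satisfies
\begin{equation}\label{eq:norms}
\|\calD\|_F^2=\Tr C^2+\tfrac12\Gamma^2+\tfrac12\tau(K^2),\qquad
2\Gamma\le\|\calD\|_\diamond\le2\|K\|_\infty .
\end{equation}
If $\calD$ is $\kappa$-flat, then $\Gamma\le\|\calD\|_F\le\sqrt{(\kappa+3)/2}\;\Gamma$.
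If the jump operators are $k$-local, then $\calD$ is $2^k$-flat, $\|K\|_\infty\le2^k\Gamma$, and
\begin{equation}\label{eq:sandwich}
\Gamma\le\|\calD\|_*\le r\Gamma .
\end{equation}
\end{lemma}

\begin{proof}
Write $K=\Gamma I+K_0$ with $K_0$ traceless. Then
\[
J(\calD)=C-\Gamma\Phi-\tfrac12\kket{K_0}\bra\Phi-\tfrac12\ket\Phi\bbra{K_0}.
\]
These are the four blocks of $J(\calD)$ with respect to $\Phi$ and $I-\Phi$.
Hence $\|\calD\|_F^2=\Tr C^2+\Gamma^2+\frac12\tau(K_0^2)$, which is the first formula.
The bounds for flat dissipators follow from $0\le\Tr C^2\le\Gamma^2$ and $\Gamma^2\le\tau(K^2)\le\kappa\Gamma^2$.

Next, $\|\calD\|_\diamond\ge\|J(\calD)\|_1\ge\Tr[(I-2\Phi)J(\calD)]=2\Gamma$.
The completely positive map $\calC$ has diamond norm $\|K\|_\infty$, and $\frac12\{K,\cdot\}$ has diamond norm at most $\|K\|_\infty$.
This proves the second formula.

A positive operator $A$ supported on $k$ qubits has $\|A\|_\infty\le2^k\tau(A)$.
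Summing over $A=L_a^\dagger L_a$ gives $\|K\|_\infty\le2^k\Gamma$, so $\tau(K^2)\le\|K\|_\infty\tau(K)\le2^k\Gamma^2$.
The same argument applies to $K'$, and \eqref{eq:sandwich} follows.
\end{proof}

\subsection{Testers and the swap test}
\begin{definition}\label{def:tester}
A \emph{tester with budgets $(Q,T)$} is a protocol with arbitrary quantum memory that alternates known instruments, with countably many outcomes, and queries $e^{t\calL}$.
Each duration $t\ge0$ may depend on earlier outcomes.
On every branch there are at most $Q<\infty$ queries, and their durations sum to at most $T$.
The budgets may depend on $n$ and on the parameters of the promise, but not on the instance.
\end{definition}

For a channel $\calE$, let $\pur(\calE)=\Tr J(\calE)^2$.
The swap test \cite{BCWW} on two registers measures the projector $\Pi_-$ onto their antisymmetric subspace.
On two copies of $\rho_t=J(e^{t\calL})$, it gives the outcome $\Pi_-$ with probability
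\[
q(t)=\tfrac12\big(1-\pur(e^{t\calL})\big).
\]
One such test uses two queries of duration $t$, which may be made one after the other.

\subsection{Probability tools}
We use the Chernoff--Bernstein bounds.
If $B$ is binomial with mean $b>0$ and $a\ge0$, then
\begin{equation}\label{eq:chernoff}
\Pr[B\le b-a]\le e^{-a^2/(2b)},\qquad \Pr[B\ge b+a]\le e^{-a^2/(2b+2a/3)} .
\end{equation}

\begin{lemma}\label{lem:poisson}
Suppose a randomized test distinguishes Poisson variables with means $\gamma T$ and $\gamma'T$, with both error probabilities at most $\delta\le1/2$.
Then
\[
T\big(\sqrt\gamma-\sqrt{\gamma'}\big)^2\ge\log\frac1{4\delta(1-\delta)} .
\]
For $\delta\le1/3$ the right side is at least $\frac1{10}\log(1/\delta)$.
\end{lemma}

\begin{proof}
The Bhattacharyya coefficient of the two laws is $\exp(-T(\sqrt\gamma-\sqrt{\gamma'})^2/2)$.
Processing cannot decrease it, and for the output of the test it is at most $2\sqrt{\delta(1-\delta)}$.
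For the last claim, $4\delta^{9/10}(1-\delta)$ is increasing on $(0,1/3]$ and is less than $1$ at $\delta=1/3$.
\end{proof}

\section{A swap-test primitive for the jump rate}\label{sec:primitive}
We begin with the expansion of the evolution in the number of jumps. Let
\[
G=-iH-\tfrac12K,\qquad V_t=e^{tG},\qquad \calV_t(\rho)=V_t\rho V_t^\dagger .
\]
Since $G+G^\dagger=-K$, differentiation gives
\begin{equation}\label{eq:defect}
I-V_t^\dagger V_t=\int_0^tV_s^\dagger KV_s\,ds,\qquad
I-V_tV_t^\dagger=\int_0^tV_sKV_s^\dagger\,ds .
\end{equation}
In particular, $V_t$ is a contraction.
The semigroup $\calV_t$ is generated by $\calL-\calC$, so Duhamel's formula reads
\begin{equation}\label{eq:duhamel}
e^{t\calL}=\calV_t+\int_0^te^{(t-s)\calL}\,\calC\,\calV_s\,ds .
\end{equation}
Both terms are completely positive. Applying them to $\Phi$, we write
\begin{equation}\label{eq:split}
\rho_t=\kket{V_t}\bbra{V_t}+R,\qquad R\ge0 .
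\end{equation}

\begin{lemma}[Purity decay]\label{lem:decay}
Let $M=\max\{\|K\|_\tau,\|K'\|_\tau\}$. For every Hamiltonian and every $t\ge0$,
\[
\Gamma t-3M^2t^2\le q(t)\le\Gamma t .
\]
\end{lemma}

\begin{proof}
Note that $\Gamma\le M$.
By \eqref{eq:defect} and the triangle inequality,
\begin{equation}\label{eq:defect-bound}
\|I-V_s^\dagger V_s\|_\tau\le Ms,\qquad \|I-V_sV_s^\dagger\|_\tau\le Ms .
\end{equation}
Substituting \eqref{eq:duhamel} into itself gives $R=R_1+R_2$, with the positive operators
\[
R_1=\int_0^t\calV_{t-s}\,\calC\,\calV_s(\Phi)\,ds,\qquad
R_2=\iint_{s,v\ge0,\ s+v\le t}e^{(t-s-v)\calL}\,\calC\,\calV_v\,\calC\,\calV_s(\Phi)\,ds\,dv .
\]

\paragraph{At least one jump.}
Let $p=\Tr R=1-\tau(V_t^\dagger V_t)$. By \eqref{eq:defect},
\[
\Gamma t-p=\int_0^t\tau\big(K(I-V_sV_s^\dagger)\big)\,ds .
\]
The integrand is nonnegative, and it is at most $M^2s$ by \eqref{eq:defect-bound}. Hence
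\begin{equation}\label{eq:p}
\Gamma t-\tfrac12M^2t^2\le p\le\Gamma t .
\end{equation}

\paragraph{At least two jumps.}
The map $e^{(t-s-v)\calL}$ preserves the trace, and $\calC(V_sV_s^\dagger)\le\calC(I)=K'$.
The integrand of $R_2$ therefore has trace
\[
\tau\big(KV_v\,\calC(V_sV_s^\dagger)\,V_v^\dagger\big)\le\tau(KV_vK'V_v^\dagger)\le M^2 .
\]
Since $\|V_t\|_\tau\le1$, we get
\begin{equation}\label{eq:two}
\bbra{V_t}R_2\kket{V_t}\le\Tr R_2\le\tfrac12M^2t^2 .
\end{equation}

\paragraph{Exactly one jump.}
Put $W_s=V_sV_t^\dagger V_{t-s}=(V_sV_s^\dagger)(V_{t-s}^\dagger V_{t-s})$.
By cyclicity of the trace,
\[
\bbra{V_t}R_1\kket{V_t}=\int_0^t\sum_a\big|\tau(V_t^\dagger V_{t-s}L_aV_s)\big|^2ds=\int_0^t\sum_a|\tau(L_aW_s)|^2\,ds .
\]
The operator $W_s$ is a contraction, and \eqref{eq:defect-bound} gives $\|I-W_s\|_\tau\le Ms+M(t-s)=Mt$.
Because $L_a$ is traceless, $\tau(L_aW_s)=\tau(L_a(W_s-I))$.
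Applying Cauchy--Schwarz to both forms gives $|\tau(L_aW_s)|\le\|L_a\|_\tau\min\{1,Mt\}$.
As $\min\{1,Mt\}^2\le Mt$, it follows that
\begin{equation}\label{eq:one}
\bbra{V_t}R_1\kket{V_t}\le\Gamma Mt^2\le M^2t^2 .
\end{equation}

\paragraph{Combining the bounds.}
By \eqref{eq:split}, $\Tr\rho_t^2=(1-p)^2+2\bbra{V_t}R\kket{V_t}+\Tr R^2$. Thus
\[
q(t)=p-\tfrac12\big(p^2+\Tr R^2\big)-\bbra{V_t}R\kket{V_t}.
\]
This is at most $p\le\Gamma t$.
For the lower bound, use \eqref{eq:p}, \eqref{eq:two}, \eqref{eq:one} and $\Tr R^2\le p^2\le M^2t^2$.
\end{proof}

The next lemma shows that further evolution cannot restore much of the lost purity.

\begin{lemma}[Persistence of impurity]\label{lem:persist}
Any two channels $\calE,\calF$ on $n$ qubits satisfy $\pur(\calF\circ\calE)^4\le\pur(\calE)$.
Consequently, $q(t)\ge q(s)/4$ for $0\le s\le t$.
\end{lemma}

\begin{proof}
Let $\rho=J(\calF\circ\calE)$ and $\lambda=\|\rho\|_\infty$, so that $\lambda\ge\pur(\calF\circ\calE)$.
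Choose a top eigenvector $\kket A$, scaled so that $\tau(A^\dagger A)=\lambda$.
Then $\rho\ge\kket A\bbra A$.
The reference marginal of $\rho$ is $I/d$, so taking marginals gives $A^\dagger A\le I$.
Write $A=U|A|$ with $U$ unitary. Since $|A|\ge|A|^2$,
\[
\bbra U\rho\kket U\ge|\tau(U^\dagger A)|^2=\tau(|A|)^2\ge\lambda^2 .
\]
On the other hand, $\bbra U\rho\kket U=\Tr[\xi J(\calE)]$ with $\xi=\calF^\dagger(\kket U\bbra U)\ge0$.
The system marginal of $\kket U$ is $I/d$ and $\calF^\dagger$ is unital, so $\Tr\xi=1$.
Therefore
\[
\pur(\calF\circ\calE)^2\le\lambda^2\le\|J(\calE)\|_\infty\le\pur(\calE)^{1/2}.
\]
For the last claim, take $\calE=e^{s\calL}$ and $\calF=e^{(t-s)\calL}$, and use $1-x^4\le4(1-x)$.
\end{proof}

\begin{corollary}\label{cor:signal}
Let $\calD$ be $\kappa$-flat, and let $\gamma,t>0$ satisfy $48\kappa\gamma t\le1$.
If $\Gamma\ge\gamma$, then $q(t)\ge\gamma t(1-3\kappa\gamma t)$.
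\end{corollary}

\begin{proof}
Let $f(x)=x-3\kappa x^2$, which is increasing on $[0,1/(6\kappa)]$.
Lemma \ref{lem:decay} gives $q(s)\ge f(\Gamma s)$ for all $s$.
If $\Gamma\le8\gamma$, then $\gamma t\le\Gamma t\le1/(6\kappa)$, so $q(t)\ge f(\gamma t)$.
Otherwise put $s=8\gamma t/\Gamma<t$. By Lemma \ref{lem:persist},
\[
q(t)\ge\tfrac14f(8\gamma t)=2\gamma t(1-24\kappa\gamma t)\ge\gamma t. \qedhere
\]
\end{proof}

\section{Testing dissipation}
\subsection{Detection algorithm}
The following procedure compares the jump rate with two thresholds.

\medskip\noindent
\setlength{\fboxsep}{7pt}
\fbox{\begin{minipage}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}
\textbf{Rate test.}\\[0.3em]
\textit{Inputs:} access to $e^{t\calL}$, thresholds $0\le\gamma_1<\gamma_2$, a number $\kappa\ge1$, and $\delta\in(0,1/3]$.\\[0.2em]
\textit{Promise:} $\calD$ is $\kappa$-flat.\\[0.2em]
\textit{Output:} \textsf{LOW} or \textsf{HIGH}.
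\begin{enumerate}
\item Set $\eta=1-\gamma_1/\gamma_2$, \ $t=\eta/(48\kappa\gamma_2)$ \ and \ $N=\lceil576\,\kappa\,\eta^{-3}\log(1/\delta)\rceil$.
\item Repeat $N$ times:
\begin{enumerate}
\item Prepare two copies of $\ket\Phi$ and apply $e^{t\calL}$ to the system half of each.
\item Run the swap test on the two copies.
\end{enumerate}
\item Let $N_-$ be the number of antisymmetric outcomes. Output \textsf{HIGH} if $N_->N\gamma_2t\,(1-\eta/2)$, and \textsf{LOW} otherwise.
\end{enumerate}
\end{minipage}}
\medskip

\begin{lemma}\label{lem:rate}
For every Hamiltonian, the rate test outputs \textsf{LOW} if $\Gamma\le\gamma_1$ and \textsf{HIGH} if $\Gamma\ge\gamma_2$, each with probability at least $1-\delta$.
Its budgets satisfy
\[
Q\le1154\,\kappa\,\eta^{-3}\log(1/\delta),\qquad
T\le\frac{25\,\gamma_2\log(1/\delta)}{(\gamma_2-\gamma_1)^2}.
\]
If $\calD=0$, it always outputs \textsf{LOW}.
\end{lemma}

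\begin{proof}
Let $\mu=\gamma_2t=\eta/(48\kappa)$, so that $N\mu\eta^2\ge12\log(1/\delta)$.
The count $N_-$ is binomial with parameters $N$ and $q(t)$.

If $\Gamma\le\gamma_1$, then $q(t)\le\mu(1-\eta)$ by Lemma \ref{lem:decay}.
An error requires $N_-$ to exceed its mean by at least $a=N\mu\eta/2$.
By \eqref{eq:chernoff}, this has probability at most $e^{-N\mu\eta^2/8}\le\delta$.
If $\calD=0$, then $q(t)=0$ and no error occurs.

If $\Gamma\ge\gamma_2$, then $q(t)\ge\mu(1-\eta/16)$ by Corollary \ref{cor:signal}.
The error probability is largest when equality holds.
Applying \eqref{eq:chernoff} with $a=7N\mu\eta/16$ bounds it by $e^{-49N\mu\eta^2/512}\le\delta$.

Finally, $Q=2N$ and $T=2Nt\le24\log(1/\delta)/(\eta^2\gamma_2)+2t$.
The stated bounds follow because $\log(1/\delta)\ge1$.
\end{proof}

\begin{theorem}[Testing without a strength bound]\label{thm:test}
Let $1\le k\le n$, $\epsilon_2>r\epsilon_1\ge0$ and $\delta\le1/3$.
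For $k$-local jump operators and an arbitrary Hamiltonian, $\|\calD\|_*\le\epsilon_1$ can be distinguished from $\|\calD\|_*\ge\epsilon_2$ with error at most $\delta$, using
\[
Q\le\frac{1154\cdot2^k\log(1/\delta)}{(1-r\epsilon_1/\epsilon_2)^3},\qquad
T\le\frac{25\,r\epsilon_2\log(1/\delta)}{(\epsilon_2-r\epsilon_1)^2}.
\]
\end{theorem}

\begin{proof}
By \eqref{eq:sandwich}, the first case implies $\Gamma\le\epsilon_1$ and the second implies $\Gamma\ge\epsilon_2/r$.
Apply Lemma \ref{lem:rate} with $\kappa=2^k$, $\gamma_1=\epsilon_1$ and $\gamma_2=\epsilon_2/r$.
\end{proof}

The rate test uses locality only through flatness, so it applies to other classes as well.

\begin{corollary}[Collective jump operators]\label{cor:collective}
Suppose each $L_a$ is a linear combination of Pauli strings of weight at most $k$, with no restriction on its total support.
For every Hamiltonian, $\calD=0$ can be distinguished from $\|\calD\|_F\ge\epsilon$ with $Q=O(9^k\log(1/\delta))$ and $T=O(3^k\log(1/\delta)/\epsilon)$.
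\end{corollary}

\begin{proof}
Quantum hypercontractivity \cite{MO} states that $\tau(A^4)\le9^k\tau(A^2)^2$ for every Hermitian combination $A$ of Pauli strings of weight at most $k$.
Write $L_a=A+iB$ with $A,B$ Hermitian, so that $\|L_a\|_\tau^2=\|A\|_\tau^2+\|B\|_\tau^2$.
The triangle inequality for the Schatten $4$-norm gives
\[
\|L_a^\dagger L_a\|_\tau=\|L_aL_a^\dagger\|_\tau\le3^k(\|A\|_\tau+\|B\|_\tau)^2\le2\cdot3^k\|L_a\|_\tau^2 .
\]
Summing over $a$ shows that $\calD$ is $\kappa$-flat with $\kappa=4\cdot9^k$.
Now apply Lemmas \ref{lem:norms} and \ref{lem:rate} with $\gamma_1=0$ and $\gamma_2=\epsilon/\sqrt{(\kappa+3)/2}$.
\end{proof}

\begin{remark}\label{rem:single}
If $\|\calL\|_\diamond\le\Lambda$ is known, the optimal detection time is also attainable with one Choi state at a time, as in \cite{Cai}.
We have $\bra\Phi J(\calL)\ket\Phi=-\Gamma$ and $\|e^{t\calL}-\id-t\calL\|_\diamond\le\Lambda^2t^2/2$.
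Put $\gamma=\epsilon/r$ and $t=\gamma/(2\Lambda^2)$.
A Bell measurement of $\rho_t$ then gives an outcome other than $\Phi$ with probability at most $\gamma t/4$ if $\calD=0$, and at least $3\gamma t/4$ if $\Gamma\ge\gamma$.
So $O(1/(\gamma t))=O(r^2\Lambda^2/\epsilon^2)$ queries of total duration $O(r/\epsilon)$ suffice for constant error.
\end{remark}

\subsection{Generators of bounded strength}
For smaller ratios $\epsilon_2/\epsilon_1$, the jump rate does not decide the problem.
Following \cite{BCS}, define for $\Gamma>0$ the jump state $\sigma=C/\Gamma$, with reference marginal $\sigma_{\mathsf R}=K^{\mathsf T}/(d\Gamma)$, and put
\[
h(\sigma)=\Tr\sigma^2+\tfrac12\big(d\Tr\sigma_{\mathsf R}^2-1\big)\ge0 .
\]
In this notation, \eqref{eq:norms} says that $\|\calD\|_F=\Gamma\sqrt{1+h(\sigma)}$.

\begin{fact}[{\cite[Theorem 1.2]{BCS}}]\label{fact:bcs}
Fix $k$ and let $0<\zeta\le1/16$.
Given $O_k(\zeta^{-2})$ independent copies of the jump state of a nonzero dissipator with $k$-local jump operators, one can estimate $h(\sigma)$ to additive error $\zeta$ with probability at least $2/3$.
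\end{fact}

We prepare copies of $\sigma$ with the following \emph{filter}.
Run the swap test on two copies of $\rho_t$, and then measure $\{\Phi,I-\Phi\}$ on the second copy.
If the outcomes are $\Pi_-$ and $\Phi$, declare success and keep the first copy.

\begin{lemma}\label{lem:filter}
Suppose $\|\calL\|_\diamond\le\Lambda$, $\Gamma>0$ and $0<22\Lambda t<1$.
The success probability $w$ of the filter and its output state $\tilde\sigma$ satisfy
\[
\Big|\frac{2w}{\Gamma t}-1\Big|\le22\Lambda t,\qquad \|\tilde\sigma-\sigma\|_1\le44\Lambda t .
\]
\end{lemma}

\begin{proof}
We first bound $G$.
The adjoint generator is $\calL^\dagger(A)=\sum_aL_a^\dagger AL_a+G^\dagger A+AG$.
Averaging over uniform $P\in\calP_n$ and using $\EE_P[PAP]=\tau(A)I$, we find
\[
\EE_P\big[P\calL^\dagger(P)\big]=G-\tfrac12\Gamma I .
\]
By duality, $\|\calL^\dagger(P)\|_\infty\le\Lambda$, so this operator has norm at most $\Lambda$.
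Its normalized trace is $-\Gamma$.
Hence $\Gamma\le\Lambda$, $\|G\|_\infty\le\frac32\Lambda$ and $\|V_s-I\|_\infty\le\frac32\Lambda s$.

Let $\varphi_s=\kket{V_s}\bbra{V_s}$.
Vectors $x,y$ satisfy $\|xx^\dagger-yy^\dagger\|_1\le(\|x\|+\|y\|)\|x-y\|$.
We apply this to $\kket{V_s},\ket\Phi$, and to each pair $\kket{L_aV_s},\kket{L_a}$, to obtain
\[
\|\varphi_s-\Phi\|_1\le3\Lambda s,\qquad \|\calC(\varphi_s)-C\|_1\le3\Gamma\Lambda s .
\]
Since $\|e^{(t-s)\calL}-\id\|_\diamond\le\Lambda(t-s)$, formula \eqref{eq:duhamel} gives
\[
\|R-tC\|_1\le\int_0^t\big(3\Gamma\Lambda s+\Gamma\Lambda(t-s)\big)\,ds=2\Gamma\Lambda t^2 .
\]

The unnormalized output of the filter is $w\tilde\sigma=\sF(\rho_t,\rho_t)$, where
\[
\sF(A,B)=(I\otimes\bra\Phi)\,\Pi_-(A\otimes B)\Pi_-\,(I\otimes\ket\Phi).
\]
The map $\sF$ is bilinear and symmetric, and $\|\sF(A,B)\|_1\le\|A\|_1\|B\|_1$.
We have $\sF(\varphi_t,\varphi_t)=0$, because two copies of a pure state lie in the symmetric subspace.
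For $x\perp\ket\Phi$, a direct computation gives $\sF(\Phi,xx^\dagger)=xx^\dagger/4$, so $\sF(\Phi,C)=C/4$.
Substituting $\rho_t=\varphi_t+R$ yields
\[
w\tilde\sigma-\tfrac12tC=2\sF(\varphi_t-\Phi,R)+2\sF(\Phi,R-tC)+\sF(R,R).
\]
By \eqref{eq:p}, $\|R\|_1\le\Gamma t$, so the right side has trace norm at most $(6+4+1)\Gamma\Lambda t^2$.
Dividing by $\Gamma t/2$ gives $\|\frac{2w}{\Gamma t}\tilde\sigma-\sigma\|_1\le22\Lambda t$.
Taking the trace proves the first claim, and the triangle inequality then proves the second.
\end{proof}

\begin{theorem}[Testing at every ratio]\label{thm:bounded}
Fix $k$, let $0\le\epsilon_1<\epsilon_2\le\Lambda$, and put $\eta=1-\epsilon_1/\epsilon_2$.
For generators with $k$-local jump operators and $\|\calL\|_\diamond\le\Lambda$, one can distinguish $\|\calD\|_F\le\epsilon_1$ from $\|\calD\|_F\ge\epsilon_2$ with error at most $1/3$, using
\[
Q=O_k\big(\Lambda/(\epsilon_2\eta^4)\big),\qquad T=O_k\big(1/(\epsilon_2\eta^2)\big).
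\]
\end{theorem}

\begin{proof}
By Fact \ref{fact:bcs} and a median of repetitions, $N_0=O_k(\eta^{-2})$ copies of $\sigma$ give an estimate $\hat h\ge0$ with $|\hat h-h(\sigma)|\le\eta/16$, except with probability $1/20$.
We may assume $N_0\ge\eta^{-2}$. Set
\[
t=\frac1{500N_0\Lambda},\qquad N=\Big\lceil\frac{40000\,rN_0}{\epsilon_2t}\Big\rceil .
\]
The tester has two stages.
\begin{enumerate}
\item Run the rate test with $\kappa=2^k$, $\gamma_1=\epsilon_2/(2r)$, $\gamma_2=\epsilon_2/r$ and $\delta=1/20$. Accept if it outputs \textsf{LOW}.
\item Run the filter $N$ times with duration $t$, and let $S$ be the number of successes. Accept if $S<N_0$. Otherwise compute $\hat h$ from the first $N_0$ outputs, put $\hat\Gamma=2S/(Nt)$, and accept exactly when $\hat\Gamma\sqrt{1+\hat h}\le\epsilon_2(1-\eta/2)$.
\end{enumerate}
The first stage costs $O_k(1)$ queries and time $O_k(1/\epsilon_2)$.
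The second costs $2N$ queries and time $2Nt$.
These are within the stated budgets.

If $\Gamma\le\epsilon_2/(2r)$, then $\|\calD\|_F<\epsilon_2$ by \eqref{eq:sandwich}, and the first stage correctly accepts with probability at least $19/20$.

Now suppose $\Gamma>\epsilon_2/(2r)$.
The first stage can give a wrong answer only if $\|\calD\|_F\ge\epsilon_2$.
In that case $\Gamma\ge\epsilon_2/r$, so this happens with probability at most $1/20$.
Since $22\Lambda t\le\eta/16$, Lemma \ref{lem:filter} gives $w\ge\epsilon_2t/(5r)$, and so $Nw\ge8000N_0$.
By Chebyshev's inequality, $|S/(Nw)-1|\le\eta/20$ except with probability $1/20$.
On this event $S\ge N_0$ and $|\hat\Gamma/\Gamma-1|\le\eta/8$.

Given the pattern of successes, the retained states are independent copies of $\tilde\sigma$.
Replacing $N_0$ of them by $\sigma$ changes any probability by at most $22N_0\Lambda t<1/20$.
So, except with total probability $1/5$, the first stage does not err and
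\[
(1-\eta/4)\|\calD\|_F\le\hat\Gamma\sqrt{1+\hat h}\le(1+\eta/4)\|\calD\|_F .
\]
The estimate is then at most $\epsilon_2(1-3\eta/4)$ in the first case of the promise, and at least $\epsilon_2(1-\eta/4)$ in the second.
\end{proof}

\section{Lower bounds}
All our hard instances come from one jump operator on a block of $k$ qubits:
\begin{equation}\label{eq:extremal}
L_\gamma=\sqrt{2^k\gamma}\;\ket u\bra{0^k},\qquad \ket u=\frac1{\sqrt{2^k-1}}\sum_{y\ne0^k}\ket y .
\end{equation}
It is traceless.
Its dissipator $\calD_\gamma$ has $\Gamma=\gamma$, $\Tr C^2=\gamma^2$ and $K=2^k\gamma\ket{0^k}\bra{0^k}$.
It maps $\ket{0^k}\bra{0^k}$ to $2^k\gamma(\ket u\bra u-\ket{0^k}\bra{0^k})$.
Together with \eqref{eq:norms}, this shows that for both choices of norm,
\begin{equation}\label{eq:attain}
\|\calD_\gamma\|_*=r\gamma .
\end{equation}
Any qubits not mentioned below are idle.

\subsection{A hidden jump operator}
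\begin{theorem}[Optimality of detection]\label{thm:lower-detect}
Let $1\le k\le n$.
Suppose a tester distinguishes $\calD=0$ from $\|\calD\|_*\ge\epsilon$ with error at most $1/3$, under the promise that $H=0$ and that there is at most one jump operator, supported on the first $k$ qubits.
Then $Q\ge2^k/18$ and $T\ge r/(9\epsilon)$.
\end{theorem}

\begin{proof}
Let $\gamma=\epsilon/r$.
For $x\in\{0,1\}^k$, let $\calL_x$ have $H=0$ and the single jump operator $X^xL_\gamma X^x$, where $X^x=\bigotimes_jX^{x_j}$.
By \eqref{eq:attain} and unitary invariance, $\|\calL_x\|_*=\epsilon$.
Its no-jump operator is
\[
V_t=I-a_t\Pi_x,\qquad \Pi_x=\ket x\bra x,\qquad a_t=1-e^{-2^{k-1}\gamma t}\le\min\{1,2^{k-1}\gamma t\}.
\]

Purify the tester, keeping its outcomes in a history register that determines the next duration.
Pad each branch with queries of duration zero, so that all branches have the same number of queries.
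Let $\psi$ be the state vector when $\calL=0$.
Let $\phi_x$ be the subnormalized vector obtained by replacing each query with $V_t$, and put $e_x=\psi-\phi_x$.
Initially $e_x=0$, and the tester's own isometries preserve $\|e_x\|$.

Consider one query, and restrict all vectors to one value of the history register, with duration $t$.
The query replaces $e_x$ by $e_x'=(I-a_t\Pi_x)e_x+a_t\Pi_x\psi$.
By convexity of the squared norm,
\[
\|e_x'\|^2=\|(I-\Pi_x)e_x\|^2+\|(1-a_t)\Pi_xe_x+a_t\Pi_x\psi\|^2\le\|e_x\|^2+a_t\|\Pi_x\psi\|^2 .
\]
We sum over $x$, using $\sum_x\Pi_x=I$, and then over the orthogonal histories and over the queries.
At the end of the protocol,
\[
\sum_x\|e_x\|^2\le\EE\sum_ja_{t_j}\le\min\{Q,\,2^{k-1}\gamma T\},
\]
where $t_j$ is the $j$th duration and the expectation refers to the run with $\calL=0$.

Let $\Pi_{\rm acc}$ project onto acceptance, so that $\|\Pi_{\rm acc}\psi\|^2\ge2/3$.
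By \eqref{eq:duhamel}, $e^{t\calL_x}-\calV_t$ is completely positive.
The tester therefore accepts $\calL_x$ with probability at least $\|\Pi_{\rm acc}\phi_x\|^2$, and this must be at most $1/3$.
Hence $\|e_x\|^2\ge(\sqrt{2/3}-\sqrt{1/3})^2>1/18$ for each of the $2^k$ values of $x$, and both bounds follow.
\end{proof}

\subsection{Twirling by a fast Hamiltonian}
Take $m$ blocks of $k$ qubits, with $m$ even, and let $\calD_\gamma$ act on the first block.
Let $\calN$ be the channel that picks a uniformly random block and applies to it a uniformly random one of the $4^k-2^k$ non-diagonal Pauli strings.
Define
\[
\overline\calD_\gamma=\gamma(\calN-\id).
\]
This dissipator has $k$-local jump operators, with $K=\gamma I$ and $\Tr C^2\le\gamma^2/m$.
By \eqref{eq:norms}, for both choices of norm,
\begin{equation}\label{eq:spread}
\|\overline\calD_\gamma\|_*\le\gamma\sqrt{1+1/m}.
\end{equation}
So $\calD_\gamma$ and $\overline\calD_\gamma$ lie at opposite ends of \eqref{eq:sandwich} when $m$ is large.
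A suitable Hamiltonian makes them hard to tell apart.

\begin{lemma}\label{lem:hide}
There are a Hamiltonian $H_0$ on the $km$ qubits and a constant $c_0$, both depending only on $k$ and $m$, with the following property.
Let $\calK=-i[H_0,\cdot]$. Then $\calK\neq0$, and for all $\lambda,\gamma>0$,
\[
\sup_{t\ge0}\big\|e^{t(\lambda\calK+\calD_\gamma)}-e^{t(\lambda\calK+\overline\calD_\gamma)}\big\|_\diamond\le\frac{c_0\gamma}\lambda .
\]
\end{lemma}

\begin{proof}
In this proof, implicit constants may depend on $k$ and $m$.

\paragraph{A commuting family that twirls.}
Let $\Sigma$ shift the blocks cyclically, and consider the unitaries $g=\Sigma^jP^{\otimes m}$ with $0\le j<m$ and $P\in\calP_k$.
Two Pauli strings commute up to a sign, so their $m$th tensor powers commute because $m$ is even.
These powers also commute with $\Sigma$.
Thus all the $g$ commute.

Write $\calU_g(\rho)=g\rho g^\dagger$.
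Then $\calU_g\calD_\gamma\calU_g^{-1}$ is the dissipator of $PL_\gamma P$ acting on block $j+1$.
Expand $L_\gamma=\sum_{P'}c_{P'}P'$ in Pauli strings.
From \eqref{eq:extremal}, $|c_{P'}|^2=\gamma/(4^k-2^k)$ if $P'$ is non-diagonal, and $c_{P'}=0$ otherwise.
Averaging over $P$ cancels all cross terms between distinct strings and leaves $\rho\mapsto\sum_{P'}|c_{P'}|^2(P'\rho P'-\rho)$.
Averaging also over $j$ gives
\begin{equation}\label{eq:twirl}
\EE_g\,\calU_g\calD_\gamma\calU_g^{-1}=\overline\calD_\gamma .
\end{equation}

\paragraph{The Hamiltonian.}
Let $E_1,E_2,\ldots$ be the projectors onto the joint eigenspaces of the unitaries $g$.
There are at least two of them.
Set $H_0=\sum_a2^aE_a$, shifted by a scalar to be traceless.
Then $\calK=\sum_\omega(-i\omega)\calS_\omega$, with the spectral projections
\[
\calS_\omega(\rho)=\sum_{a,b:\ 2^a-2^b=\omega}E_a\rho E_b .
\]
Each nonzero $\omega$ comes from exactly one pair $(a,b)$, so $\calU_g$ acts as a phase on the range of $\calS_\omega$.
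On the range of $\calS_0$ it acts as the identity.
Also, $\calU_g$ commutes with every $\calS_\omega$.
Hence $\calS_\omega\calU_g\calD_\gamma\calU_g^{-1}\calS_\omega=\calS_\omega\calD_\gamma\calS_\omega$ for all $g$ and $\omega$.

By \eqref{eq:twirl}, the difference $\calA=\calD_\gamma-\overline\calD_\gamma$ therefore satisfies $\calS_\omega\calA\calS_\omega=0$ for all $\omega$.
It follows that
\[
\calA=\calK\calB-\calB\calK,\qquad\text{where}\qquad
\calB=\sum_{\omega\ne\omega'}\frac{\calS_\omega\calA\calS_{\omega'}}{-i(\omega-\omega')} .
\]
The map $\calB$ is proportional to $\gamma$, so $\|\calB\|_\diamond=O(\gamma)$.
Its outputs are traceless, because those of $\calA$ are and each $\calS_\omega$ preserves tracelessness.

\paragraph{Comparing the evolutions.}
Let $\calL=\lambda\calK+\calD_\gamma$ and $\overline\calL=\lambda\calK+\overline\calD_\gamma$. Then
\[
\lambda\calA=(\overline\calL\calB-\calB\calL)+\calB',\qquad \calB'=\calB\calD_\gamma-\overline\calD_\gamma\calB .
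\]
The map $\calB'$ has traceless outputs and norm $O(\gamma^2)$.
Insert this identity into
\[
e^{t\calL}-e^{t\overline\calL}=\int_0^te^{(t-s)\overline\calL}\calA\,e^{s\calL}\,ds .
\]
The contribution of $\overline\calL\calB-\calB\calL$ is a total derivative in $s$, so
\begin{equation}\label{eq:parts}
\lambda\big(e^{t\calL}-e^{t\overline\calL}\big)=e^{t\overline\calL}\calB-\calB e^{t\calL}+\int_0^te^{(t-s)\overline\calL}\calB'e^{s\calL}\,ds .
\end{equation}
The first two terms have diamond norm $O(\gamma)$.

To bound the integral, note that $\overline\calD_\gamma$ is diagonal in the Pauli basis with real eigenvalues.
Every non-identity Pauli string anticommutes with some single-qubit $X$ or $Y$, and these are among the strings applied by $\calN$.
Its eigenvalue is therefore at most $-\beta\gamma$, with $\beta=2/(m4^k)$.
The map $\calK$ is skew-adjoint for the Hilbert--Schmidt inner product and preserves tracelessness.
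Thus, for every $\lambda$ and every traceless $A$,
\[
\|e^{s\overline\calL}(A)\|_2\le e^{-\beta\gamma s}\|A\|_2 .
\]
This gives $\|e^{s\overline\calL}\calB'\|_F\le e^{-\beta\gamma s}\|\calB'\|_F$.
On $km$ qubits the Frobenius and diamond norms are equivalent, with constants depending only on $km$.
Since $\|e^{s\calL}\|_\diamond=1$, the integral in \eqref{eq:parts} has diamond norm $O(\gamma^2/(\beta\gamma))=O(\gamma)$, uniformly in $t$.
\end{proof}

\subsection{Optimality of tolerant testing}
\begin{theorem}\label{thm:lower-tolerant}
Consider testers that distinguish $\|\calD\|_*\le\epsilon_1$ from $\|\calD\|_*\ge\epsilon_2$ with error at most $\delta\le1/3$, for $k$-local jump operators and $0\le\epsilon_1<\epsilon_2$.
Below, $n_0$ and $c>0$ depend only on $k$, the ratio $\epsilon_1/\epsilon_2$ and the choice of norm.
\begin{enumerate}
\item[(a)] Let $\epsilon_2<r\epsilon_1$, $n\ge n_0$ and $\Lambda\ge2^{k+2}\epsilon_2$.
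A tester that is correct whenever $\|\calL\|_\diamond\le\Lambda$ has $Q\ge c\Lambda/\epsilon_2$, whatever its evolution time.
In particular, no tester is correct for all Hamiltonians.
\item[(b)] Let $\epsilon_2>r\epsilon_1$ and $n\ge n_0$.
A tester that is correct for all Hamiltonians has
\[
T\ge\frac{r\epsilon_2\log(1/\delta)}{25\,(\epsilon_2-r\epsilon_1)^2}.
\]
\item[(c)] Let $\epsilon_2=r\epsilon_1$.
Testers that are correct for all Hamiltonians cannot have $T$ bounded independently of $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\gamma=\epsilon_2/r$, let $m$ be even, and suppose $n\ge km$.
By \eqref{eq:attain}, the tester must reject $\lambda\calK+\calD_\gamma$ whenever this generator is within its promise.
We replace the queries one at a time and apply Lemma \ref{lem:hide}.
This shows that
\begin{equation}\label{eq:hybrid}
\big|\Pr[\text{accept }\lambda\calK+\calD_\gamma]-\Pr[\text{accept }\lambda\calK+\overline\calD_\gamma]\big|\le Qc_0\gamma/\lambda .
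\end{equation}
Adaptive durations cause no difficulty, since the lemma is uniform in $t$.

\paragraph{Below the threshold.}
Choose $m$ with $\sqrt{1+1/m}\le r\epsilon_1/\epsilon_2$, and put $\lambda=\Lambda/(2\|\calK\|_\diamond)$.
Both dissipators have diamond norm at most $2^{k+1}\gamma\le\Lambda/2$, so both generators have norm at most $\Lambda$.
By \eqref{eq:spread}, $\|\overline\calD_\gamma\|_*\le\epsilon_1$.
The left side of \eqref{eq:hybrid} is therefore at least $1/3$, and $Q\ge\lambda/(3c_0\gamma)$.
This proves (a).

\paragraph{At and above the threshold.}
Let $\gamma'=\epsilon_1/\sqrt{1+1/m}$, which is less than $\gamma$.
By \eqref{eq:spread}, the tester accepts $\lambda\calK+\overline\calD_{\gamma'}$ with probability at least $1-\delta$.
By \eqref{eq:hybrid}, it accepts $\lambda\calK+\overline\calD_\gamma$ with probability at most $\delta_\lambda=\delta+Qc_0\gamma/\lambda$.

Both generators have the form $\lambda\calK+\nu(\calN-\id)$, with $\nu\in\{\gamma',\gamma\}$.
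A query of duration $t$ can be simulated from a Poisson process of rate $\nu$ on an interval of length $t$: evolve under $\lambda H_0$ and apply $\calN$ at each arrival.
By independence of increments, the whole adaptive tester can be simulated from consecutive intervals of one such process on $[0,T]$.
Given the number of arrivals, their positions have a law that does not depend on $\nu$.
The tester thus yields a randomized test between Poisson variables with means $\gamma'T$ and $\gamma T$, with errors at most $\delta_\lambda$.

The budgets do not depend on $\lambda$, so we may apply Lemma \ref{lem:poisson} and let $\lambda\to\infty$.
Since $(\sqrt\gamma-\sqrt{\gamma'})^2\le(\gamma-\gamma')^2/\gamma$, we obtain
\begin{equation}\label{eq:time}
T\ge\frac{\gamma\log(1/\delta)}{10\,(\gamma-\gamma')^2},\qquad\text{where}\qquad
\gamma-\gamma'\le\gamma-\epsilon_1+\frac{\epsilon_1}{2m}.
\end{equation}
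For (b), choose $m\ge\epsilon_1/(\gamma-\epsilon_1)$.
Then $\gamma-\gamma'\le\frac32(\gamma-\epsilon_1)$, and substituting $\gamma=\epsilon_2/r$ gives the claim.
For (c), we have $\gamma=\epsilon_1$, so the bound \eqref{eq:time} tends to infinity with $m$.
\end{proof}

\end{document}
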